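\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\lpor}{\underline{por}}
\DeclareMathOperator{\upor}{\overline{por}}
\DeclareMathOperator{\card}{card}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Mean porosities of Mandelbrot percolation]
{Mean porosities of Mandelbrot percolation via the ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Berlinkov and J\"arvenp\"a\"a: at
typical points of Mandelbrot percolation, the limit set and the natural
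measure have the same deterministic mean porosities. The proof covers all
hole sizes simultaneously, and so removes the countable exceptional set from
the original statement. It also yields the typical lower and upper porosities
of the set and of the measure.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Porosity measures how large the gaps of a set are, compared with the distance
from which they are seen. Lower porosity asks for gaps at all small scales,
and upper porosity for gaps along some sequence of scales. Between them lies
the mean porosity of Koskela and Rohde \cite{KR}, which records the proportion
of scales having a gap of a given relative size. For measures, gaps are
replaced by regions of relatively small mass, as in the work of Eckmann,
E.~J\"arvenp\"a\"a and M.~J\"arvenp\"a\"a \cite{EJJ} and of Beliaev and
Smirnov \cite{BS}.

For the percolation process of Mandelbrot \cite{Man}, E.~J\"arvenp\"a\"a,
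M.~J\"arvenp\"a\"a and Mauldin \cite{JJM} conjectured that the lower and upper
porosities are extremal at typical points. Berlinkov and J\"arvenp\"a\"a
\cite{BJ} proved this, and Chen, Ojala, Rossi and Suomala \cite{CORS} bounded
the dimensions of the sets of points where the limit set has atypical
porosity. The main result of \cite{BJ}, formed by Theorems 4.5 and 4.11 there,
says that the $\alpha$-mean porosities of the limit set and of the natural
measure exist at typical points and have a common deterministic value,
provided that $\alpha$ avoids a certain countable set $D$. This set can be
non-empty, and existence for $\alpha\in D$ is left open in
\cite[Remark 4.7]{BJ}.

The proof in \cite{BJ}, which is the only earlier one we know of, has two
stages. For the set, the hole indicators are squeezed between truncated
indicators with a finite range of dependence. The resulting bounds meet when
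$\alpha\notin D$. For the measure, the scales which have a light cube but no
slightly smaller empty cube are covered by four families of events. These are
counted by means of a strong law for weakly correlated variables and a
covariance estimate, which relies on the continuity of the density of the
total mass.

We avoid both stages, and obtain the result for every $\alpha$ (see
Theorem~\ref{main}). Magnification towards a typical point is an ergodic
transformation, so the frequency of holes of any kind equals the probability of
such a hole in the unit cube. The set and the measure therefore need to be
compared at one scale only. There compactness suffices: a cube containing open
subcubes of a fixed size and of arbitrarily small mass contains one of mass
zero. We take for granted only Birkhoff's theorem and the classical limit
theorem for Galton--Watson processes of finite variance. We also recover the
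non-triviality of the mean porosities and the solution of the conjecture of
\cite{JJM} (see Corollaries~\ref{nontrivial} and \ref{extremal}).

The dynamical system that we use is well known. Its invariant measure goes back
to Kahane and Peyri\`ere \cite{KP}. Ergodicity was proved by Lyons, Pemantle
and Peres \cite{LPP} in the setting of Galton--Watson trees, and by Falconer
and Jin \cite[Section 2]{FJ} for random cascades. Lemma~\ref{ergodic} is a
special case of the latter result, and we include its proof, which is
essentially theirs. Studying fractals through the dynamics of magnification is
an idea of Furstenberg (see \cite{F}), and K\"aenm\"aki, Sahlsten and Shmerkin
\cite{KSS} used the related scenery flow to estimate dimensions of mean porous
measures. Our contribution is to combine this ergodicity with the compactness
argument above.

Section~\ref{perco} introduces the process and its magnification map.
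Section~\ref{porosities} contains the definitions of the porosities and the
compactness lemma. The theorem and its corollaries are proved in
Section~\ref{results}.

\section{Mandelbrot percolation}\label{perco}

Fix integers $m\ge1$ and $k\ge2$ and a number $k^{-m}<p\le1$, and put
$M=k^mp>1$. Let $J=[0,1]^m$ and $I=\{1,\dots,k^m\}$, and let $S_i$, $i\in I$,
be the homotheties of ratio $k^{-1}$ taking $J$ onto its $k$-adic subcubes of
the first generation. For a word $\sigma\in I^n$, write
$S_\sigma=S_{\sigma_1}\circ\dots\circ S_{\sigma_n}$ and
$J_\sigma=S_\sigma(J)$. Juxtaposition stands for concatenation, $\eta|_n$ for
the first $n$ letters of $\eta$, and $[\sigma]=\sigma I^\N$ for a cylinder.
The coding map $x\colon I^\N\to J$ is given by
$\{x(\eta)\}=\bigcap_nJ_{\eta|_n}$.

Let $\Omega$ be the space of labellings $\omega$ of the non-empty finite words
by $0$ and $1$. Under the probability $P$, the labels are independent and equal
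to $1$ with probability $p$. The chosen words of length $n$ form the set
\[
C_n(\omega)=\{\sigma\in I^n\mid\omega(\sigma|_i)=1\text{ for }1\le i\le n\}.
\]
Put $\Sigma_\omega=\{\eta\in I^\N\mid\eta|_n\in C_n(\omega)\text{ for all }n\}$.
The limit set is
\[
K_\omega=\bigcap_{n=0}^\infty\,\bigcup_{\sigma\in C_n(\omega)}J_\sigma
=x(\Sigma_\omega),
\]
where the second equality holds by compactness. The labelling seen from
$\sigma$ is $\omega^\sigma(\tau)=\omega(\sigma\tau)$. For fixed $n$, the
labellings $\omega^\sigma$, $\sigma\in I^n$, have law $P$, and they are
independent of each other and of the labels of words of length at most $n$.

The sequence $\card C_n$ is a Galton--Watson process whose offspring
distribution has mean $M>1$ and finite variance. For such a process, the limit
\[
X(\omega)=\lim_{n\to\infty}M^{-n}\card C_n(\omega)
\]
almost surely exists, is finite, and is positive exactly when the process
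survives; moreover, $E_P[X]=1$ (see \cite[Section I.6]{AN}). We remove a Borel
null set from $\Omega$ so that these almost sure statements hold for
$\omega^\sigma$ for every $\omega\in\Omega$ and every finite word $\sigma$.
The remaining space is preserved by the maps $\omega\mapsto\omega^\sigma$.

Since $X(\omega)=M^{-1}\sum_{i\in C_1(\omega)}X(\omega^i)$, the formula
\[
\mu_\omega([\sigma])=M^{-n}\one_{\{\sigma\in C_n(\omega)\}}X(\omega^\sigma),
\qquad\sigma\in I^n,
\]
defines a Borel measure on $I^\N$, which depends measurably on $\omega$ and
has total mass $X(\omega)$. For $\sigma\in I^n$ and Borel sets
$E\subset I^\N$, we have
\begin{equation}\label{selfsimilar}
\mu_\omega(\sigma E)
=M^{-n}\one_{\{\sigma\in C_n(\omega)\}}\,\mu_{\omega^\sigma}(E),
\end{equation}
because this holds when $E$ is a cylinder. The \emph{natural measure}
$\nu_\omega$ is the image of $\mu_\omega$ under the coding map. (In \cite{BJ}
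it is multiplied by a constant, which affects no porosity.) A cylinder has
positive $\mu_\omega$-measure exactly when it meets $\Sigma_\omega$. Hence, for
every open $U\subset\R^m$,
\begin{equation}\label{support}
\nu_\omega(U)=0\quad\Longleftrightarrow\quad U\cap K_\omega=\emptyset.
\end{equation}

Typical points are described by the Peyri\`ere measure, which is the Borel
probability measure on $I^\N\times\Omega$ given by
\[
Q(B)=\int\mu_\omega(B_\omega)\,dP(\omega),\qquad
B_\omega=\{\eta\mid(\eta,\omega)\in B\}.
\]
Thus a property of $(x(\eta),\omega)$ which holds $Q$-almost surely holds, for
$P$-almost all $\omega$, at $\nu_\omega$-almost all points. The magnification
map is
\[
T(i\eta,\omega)=(\eta,\omega^i),\qquad i\in I,\ \eta\in I^\N,\ \omega\in\Omega.
\]

\begin{lemma}\label{ergodic}
The measure $Q$ is invariant and ergodic under $T$.
\end{lemma}

\begin{proof}
Let $F=[\sigma]\times A$, where $\sigma\in I^n$ and $A\subset\Omega$ is
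determined by the labels of words of length at most $n$. For any Borel set $B$,
formula \eqref{selfsimilar} and independence give
\begin{align*}
Q(F\cap T^{-n}B)
&=\int_AM^{-n}\one_{\{\sigma\in C_n(\omega)\}}\,
  \mu_{\omega^\sigma}(B_{\omega^\sigma})\,dP(\omega)\\
&=M^{-n}P(A\cap\{\sigma\in C_n\})\,Q(B).
\end{align*}
Taking $B$ to be the whole space shows that the coefficient of $Q(B)$ is
$Q(F)$. Therefore $Q(F\cap T^{-n}B)=Q(F)Q(B)$. Summing over $\sigma\in I$ with
$A=\Omega$ proves invariance. If $T^{-1}B=B$, then $B$ is independent of all
the sets $F$. These form a $\pi$-system generating the Borel sets, so $B$ is
independent of itself and $Q(B)\in\{0,1\}$.
\end{proof}

By Birkhoff's ergodic theorem \cite[Theorem 1.14]{W}, every Borel set
$B\subset I^\N\times\Omega$ therefore satisfies
\begin{equation}\label{birkhoff}
\lim_{i\to\infty}\frac1i\card\{1\le j\le i\mid T^j(\eta,\omega)\in B\}=Q(B)
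\end{equation}
for $Q$-almost all $(\eta,\omega)$.

Next we check that $T$ magnifies $\nu_\omega$ as it should, although
neighbouring cubes have common faces. Denote by $R_j(y)$ the half-open
$k$-adic cube of side $k^{-j}$ which contains $y\in\R^m$.

\begin{lemma}\label{zoom}
For $Q$-almost all $(\eta,\omega)$, the following holds for all $j\ge0$, with
$\sigma=\eta|_j$. The point $x(\eta)$ lies in $K_\omega$ and in the interior
of $J_\sigma$, and
\[
\nu_\omega\bigl(R_j(x(\eta))\bigr)=M^{-j}X(\omega^\sigma),\qquad
\nu_\omega(S_\sigma U)=M^{-j}\nu_{\omega^\sigma}(U)
\]
for all open sets $U\subset(0,1)^m$.
\end{lemma}

\begin{proof}
We have $Q([\tau]\times\Omega)=M^{-n}p^n=k^{-mn}$ for $\tau\in I^n$, so
$x(\eta)$ is uniformly distributed in $J$. The Lebesgue null set
$G=\bigcup_\tau\partial J_\tau$ thus satisfies
$E_P[\nu_\omega(G)]=Q(x(\eta)\in G)=0$. Hence, $Q$-almost surely,
$x(\eta)\notin G$ and $\nu_\omega(G)=0$. Also $\eta\in\Sigma_\omega$ almost
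surely, since $\Sigma_\omega$ carries $\mu_\omega$. Now
$x^{-1}(R_j(x(\eta)))$ differs from $[\sigma]$ only within $x^{-1}(G)$, and
$x^{-1}(S_\sigma U)=\sigma\,x^{-1}(U)$. Both formulae follow from
\eqref{selfsimilar}.
\end{proof}

\section{Porosities}\label{porosities}

Our definitions are those of \cite{BJ}, except that we also allow the
threshold $\e=0$. Let $A\subset\R^m$, let $\nu$ be a finite Borel measure on
$\R^m$ and let $y\in\R^m$. Open Euclidean balls are denoted by $B(y,r)$.

\begin{definition}\label{defpor}
For $r>0$ and $\e\ge0$, let $\por(A,y,r)$ be the supremum of those
$\alpha\ge0$ for which $B(y,r)$ contains an open ball $U$ of radius $\alpha r$
with $U\cap A=\emptyset$. Define $\por(\nu,y,r,\e)$ likewise, with the last
condition replaced by $\nu(U)\le\e\nu(B(y,r))$. The lower porosities are
\begin{align*}
\lpor(A,y)&=\liminf_{r\to0}\por(A,y,r),\\
\lpor(\nu,y)&=\lim_{\e\downarrow0}\liminf_{r\to0}\por(\nu,y,r,\e).
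\end{align*}
Using $\limsup$ instead gives the upper porosities $\upor(A,y)$ and
$\upor(\nu,y)$.
\end{definition}

Mean porosities are defined through the $k$-adic grid. By a \emph{box} we mean
an open cube with edges parallel to the axes. A box of side $0$ is empty.

\begin{definition}\label{defmean}
Let $\alpha\in[0,1]$ and $\e\ge0$. The set $A$ has an \emph{$\alpha$-hole at
scale $j$ near $y$} if there is a box $U\subset R_j(y)$ of side $\alpha k^{-j}$
with $U\cap A=\emptyset$. The measure $\nu$ has an \emph{$(\alpha,\e)$-hole at
scale $j$ near $y$} if there is a box $U\subset R_j(y)$ of side $\alpha k^{-j}$
with $\nu(U)\le\e\nu(R_j(y))$. Let $N_i(A,y,\alpha)$ and $N_i(\nu,y,\alpha,\e)$
count the scales $1\le j\le i$ at which the respective holes occur. The lower
$\alpha$-mean porosities are
\begin{align*}
\underline\kappa(A,y,\alpha)&=\liminf_{i\to\infty}\frac{N_i(A,y,\alpha)}i,\\
\underline\kappa(\nu,y,\alpha)
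 &=\lim_{\e\downarrow0}\liminf_{i\to\infty}\frac{N_i(\nu,y,\alpha,\e)}i.
\end{align*}
Using $\limsup$ instead gives the upper ones, denoted by $\overline\kappa$.
When $\underline\kappa=\overline\kappa$, we say that the $\alpha$-mean porosity
exists, and write $\kappa$ for it.
\end{definition}

The limits in $\e$ exist by monotonicity. Since a hole may be shrunk, all four
mean porosities are non-increasing in $\alpha$.

Holes of measures will be detected by the quantity
\[
g_\alpha(\nu)=\inf\{\nu(U)\mid U\subset J\text{ is a box of side }\alpha\}.
\]
The following lemma is what makes the set and the measure agree. A similar
passage to the limit, for empty cubes, is used to prove measurability in
\cite[Lemma 3.10]{BJ}.

\begin{lemma}\label{minimum}
For every $\alpha\in[0,1]$, the infimum defining $g_\alpha(\nu)$ is attained,
and $\omega\mapsto g_\alpha(\nu_\omega)$ is a Borel function.
\end{lemma}

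\begin{proof}
We may assume that $\alpha>0$. Let $\mathcal U_n$ be the countable family of
boxes in $J$ with rational vertices and side greater than $\alpha-\frac1n$,
and put
\[
g=\sup_n\inf_{U\in\mathcal U_n}\nu(U).
\]
A box of side $\alpha$ in $J$ contains a member of each $\mathcal U_n$, so
$g\le g_\alpha(\nu)$. Choose $U_n\in\mathcal U_n$ with
$\nu(U_n)\le g+\frac1n$. Along a subsequence, the vertices of $U_n$ converge to
those of a box $U\subset J$ of side at least $\alpha$. As $U$ is open, each of
its points lies in all but finitely many boxes of the subsequence, and Fatou's
lemma gives $\nu(U)\le g$. Thus any box of side $\alpha$ in $U$ attains the
infimum, and $g_\alpha(\nu)=g$. The formula for $g$ proves measurability.
\end{proof}

\section{Results}\label{results}

For $\alpha\in[0,1]$ and $\e\ge0$, consider the Borel set
\[
H_{\alpha,\e}=\{(\eta,\omega)\mid g_\alpha(\nu_\omega)\le\e X(\omega)\},
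\]
and put $\varphi(\alpha)=Q(H_{\alpha,0})$. By Lemma~\ref{minimum} and
\eqref{support},
\[
\varphi(\alpha)=Q(J\setminus K_\omega\text{ contains a box of side }\alpha).
\]
This is the number denoted by $E_Q[\chi_0^\alpha]$ in \cite{BJ}. The function
$\varphi$ is non-increasing, so its discontinuities in $(0,1)$ form a countable
set $D$, which is the exceptional set of \cite{BJ}.

\begin{theorem}\label{main}
For $Q$-almost all $(\eta,\omega)$, the $\alpha$-mean porosities of $K_\omega$
and $\nu_\omega$ at $x(\eta)$ exist for all $\alpha\in[0,1]$, and
\begin{equation}\label{mainformula}
\kappa(K_\omega,x(\eta),\alpha)=\kappa(\nu_\omega,x(\eta),\alpha)
=\varphi(\alpha).
\end{equation}
In particular, as functions of $\alpha$, both are continuous at every point of
$(0,1)\setminus D$.
\end{theorem}

\begin{proof}
Fix $\alpha$, and let $(\eta,\omega)$ be as in Lemma~\ref{zoom}. The boxes of
side $\alpha k^{-j}$ in $R_j(x(\eta))$ are the images under $S_{\eta|_j}$ of
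the boxes of side $\alpha$ in $J$. By Lemmas~\ref{zoom} and \ref{minimum}, the
measure $\nu_\omega$ therefore has an $(\alpha,\e)$-hole at scale $j$ near
$x(\eta)$ if and only if $T^j(\eta,\omega)\in H_{\alpha,\e}$. So
\eqref{birkhoff} shows that, $Q$-almost surely,
\[
\lim_{i\to\infty}\frac{N_i(\nu_\omega,x(\eta),\alpha,\e)}i=Q(H_{\alpha,\e})
\quad\text{for all }\e\in\{0,1,\tfrac12,\tfrac13,\dots\}.
\]
By \eqref{support}, the $(\alpha,0)$-holes of $\nu_\omega$ are exactly the
$\alpha$-holes of $K_\omega$. Hence the case $\e=0$ reads
$\kappa(K_\omega,x(\eta),\alpha)=\varphi(\alpha)$. Since $X$ is finite, the
sets $H_{\alpha,1/n}$ decrease to $H_{\alpha,0}$, and thus
\[
\kappa(\nu_\omega,x(\eta),\alpha)=\lim_{n\to\infty}Q(H_{\alpha,1/n})
=\varphi(\alpha).
\]

It follows that, outside a single null set, \eqref{mainformula} holds for all
rational $\alpha\in[0,1]$ and all $\alpha\in D$. Any other $\alpha$ is a
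continuity point of $\varphi$ in $(0,1)$. By monotonicity, the lower and upper
$\alpha$-mean porosities of $K_\omega$ and $\nu_\omega$ lie between
$\varphi(\gamma)$ and $\varphi(\beta)$ for all rationals
$0\le\beta<\alpha<\gamma\le1$, so they all equal $\varphi(\alpha)$.
\end{proof}

We close by deriving Corollaries 4.8, 4.13 and 4.14 of \cite{BJ}. From now on
we assume that $p<1$, since otherwise $K_\omega=J$ almost surely. We use the
familiar principle that every finite pattern appears under magnification
(compare \cite{Da}).

Fix $a>0$ with $P(a<X\le2a)>0$. For $n\ge1$ and $\sigma\in W\subset I^n$, let
$\Gamma(\sigma,W)$ be the set of pairs $(\eta,\omega)$ such that
\[
\eta|_n=\sigma,\qquad C_n(\omega)=W,\qquad
a<X(\omega^\tau)\le2a\text{ for all }\tau\in W.
\]
As $0<p<1$, independence gives
\begin{equation}\label{pattern}
Q(\Gamma(\sigma,W))\ge aM^{-n}P(C_n=W)\,P(a<X\le2a)^{\card W}>0.
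\end{equation}
On $\Gamma(\sigma,W)$, the measure $\nu_\omega$ is a sum of pieces indexed by
$\tau\in W$. The piece with index $\tau$ is carried by $J_\tau$ and has mass in
$(b,2b]$, where $b=aM^{-n}$.

\begin{corollary}\label{nontrivial}
The common value of the mean porosities in Theorem~\ref{main} satisfies
$\varphi(0)=1$, $\varphi(1)=0$ and $0<\varphi(\alpha)<1$ for all
$\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
The value at $0$ is trivial. The value at $1$ follows because, $Q$-almost
surely, $x(\eta)\in K_\omega\cap(0,1)^m$. For $\alpha\in(0,1)$, take $n$ with
$2k^{-n}<\min\{\alpha,1-\alpha\}$, and let $J_\sigma=[0,k^{-n}]^m$. On
$\Gamma(\sigma,\{\sigma\})$, the box $(1-\alpha,1)^m$ misses $K_\omega$. On
$\Gamma(\sigma,I^n)$, every box of side $\alpha$ in $J$ contains some $J_\tau$
with $\tau\in I^n$, and so meets $K_\omega$. Now apply \eqref{pattern}.
\end{proof}

\begin{corollary}\label{extremal}
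Almost surely, $\nu_\omega$-almost every point $y$ satisfies
\[
\lpor(K_\omega,y)=\lpor(\nu_\omega,y)=0,\qquad
\upor(K_\omega,y)=\tfrac12,\qquad\upor(\nu_\omega,y)=1.
\]
\end{corollary}

\begin{proof}
By \eqref{birkhoff} and \eqref{pattern}, the orbit of $Q$-almost every
$(\eta,\omega)$ visits each of the countably many sets $\Gamma(\sigma,W)$
infinitely often. Fix such a pair for which Lemma~\ref{zoom} also holds, and
put $y=x(\eta)$. By \eqref{support}, we have
$\por(K_\omega,y,r)=\por(\nu_\omega,y,r,0)$. This is at most $\frac12$, since
$y\in K_\omega$. Trivially, $\upor(\nu_\omega,y)\le1$.

Let $c$ be the centre of $J$. Take $n$ so large that
$\delta=\sqrt m\,k^{-n}<\frac14$, and choose $\sigma\in I^n$ with
$c\in J_\sigma$. Given $W\subset I^n$ containing $\sigma$, let $j$ be any of
the infinitely many times at which $(\eta',\omega')=T^j(\eta,\omega)$ lies in
$\Gamma(\sigma,W)$. Write $\nu'=\nu_{\omega'}$, $y'=x(\eta')$ and
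$V=B(y',\frac14)$. Then $y'\in J_\sigma$, so
$B(c,\frac14-\delta)\subset V\subset(0,1)^m$. Lemma~\ref{zoom} gives
\[
\por(\nu_\omega,y,\tfrac14k^{-j},\e)=\por(\nu',y',\tfrac14,\e)
\quad\text{for all }\e\ge0.
\]
We estimate the right-hand side for three choices of $W$.

(i) Let $W=I^n$. A ball of radius $2\delta$ in $V$ contains some $J_\tau$ with
$\tau\in I^n$, so its mass exceeds $b$, whereas $\nu'(V)\le2bk^{mn}$. Hence
$\por(\nu',y',\frac14,\e)\le8\delta$ for $0\le\e\le\frac12k^{-mn}$. Both lower
porosities at $y$ are thus at most $8\delta$, which tends to $0$ as
$n\to\infty$.

(ii) Let $W=\{\sigma\}$. Now $\nu'$ is carried by the closed ball of radius
$\delta$ about $y'$, so $V$ contains a $\nu'$-null open ball of radius
$\frac12(\frac14-\delta)$. Hence $\upor(K_\omega,y)\ge\frac12-2\delta$, and we
let $n\to\infty$.

(iii) Fix $0<\beta<\frac14$ and $\e>0$. Let $W$ consist of $\sigma$ and of all
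$\tau\in I^n$ with $J_\tau\cap B(c,\beta)=\emptyset$. For large $n$, the annulus
$B(c,\frac14-\delta)\setminus B(c,\beta)$ contains at least $2/\e$ of the cubes
$J_\tau$, $\tau\in W$. Then $B(c,\beta)\subset V$ and
$\nu'(B(c,\beta))\le2b\le\e\nu'(V)$. Therefore
$\limsup_{r\to0}\por(\nu_\omega,y,r,\e)\ge4\beta$. As $\beta$ and $\e$ were
arbitrary, $\upor(\nu_\omega,y)=1$.
\end{proof}

\end{document}
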